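\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\iso}{\operatorname{iso}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}
\title{A short proof of the density formula for elliptic curves over $\Q_p$\\ with a rational 3-torsion point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gajovi\'c, Radi\v{c}evi\'c and Verzobio found, for every odd prime $p$, the density of Weierstrass equations over $\Z_p$ with a $\Q_p$-rational point of order $3$. We give a short proof of their formula, based on one polynomial map whose Jacobian reduces to a triangular $3\times3$ determinant. The proof makes no use of reduction types. It covers $p=3$, which previously needed a separate argument, and $p=2$, where the density is $2/7$. We also recover their formula for $3$-isogenies.
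\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 11G07; Secondary 11S80.}
\footnotetext{\emph{Key words and phrases}: Elliptic curves, inflection points, local densities, $p$-adic integration.}}

\section{Introduction}
\subsection{Main results}

Let $p$ be a prime and let $\mu$ be the Haar probability measure on $\Z_p^5$. To a tuple $a=[a_1,a_2,a_3,a_4,a_6]\in\Z_p^5$ we attach the plane cubic
\[
E_a\colon y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6 .
\]
Write $W_{\tors}$ for the set of $a$ such that $E_a$ is non-singular and $E_a(\Q_p)$ contains a point of order $3$. For $p\geq3$, the following is the main theorem of Gajovi\'c, Radi\v{c}evi\'c and Verzobio \cite[Theorem 1.1]{GRV}. The purpose of this paper is to give a simpler proof, which also includes the prime $2$.

\begin{theorem}\label{thm:main}
For every prime $p$,
\[
\mu(W_{\tors})=\begin{cases}
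\dfrac{p^2(3p^6+4p^2-4p+4)}{8(p^8+p^6+p^4+p^2+1)} &\text{if } p\equiv1\pmod3,\\[3mm]
\dfrac{p^2}{2(p^2+p+1)} &\text{if } p\equiv2\pmod3,\\[3mm]
\dfrac{3}{26} &\text{if } p=3.
\end{cases}
\]
\end{theorem}

The same integrals give the companion result \cite[Theorem 1.2]{GRV}. Write $W_{\iso}$ for the set of $a$ such that $E_a$ is non-singular and admits a $3$-isogeny over $\Q_p$.

\begin{theorem}\label{thm:iso}
For every prime $p>3$,
\[
\mu(W_{\iso})=\begin{cases}
\dfrac{3p^4+3p^3+4p^2+4}{4(p^4+p^3+p^2+p+1)} &\text{if } p\equiv1\pmod3,\\[3mm]
\dfrac{p^4+p^3+2p^2+2}{2(p^4+p^3+p^2+p+1)} &\text{if } p\equiv2\pmod3.
\end{cases}
\]
\end{theorem}

\subsection{Previous work on related topics}

\paragraph{Earlier proofs.} The only earlier proofs of Theorem~\ref{thm:main} known to us are in \cite{GRV}. Two are given for $p\geq5$. The first \cite[Section 4]{GRV} goes through the reduction types, using point counts on $X_1(3)$ and $X(3)$ and the densities of Kodaira symbols and Tamagawa numbers due to Cremona and Sadek \cite{CS}. The second \cite[Section 5.2]{GRV} puts the Tate normal form and the Hesse pencil into short Weierstrass form and integrates the Jacobians of the two resulting maps. The prime $3$ has a proof of its own \cite[Section 6]{GRV}. It uses the formal logarithm, valuations of division polynomials, the Tate curve, an analysis of the types $IV$ and $IV^*$, and again the densities of \cite{CS}.

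The second of these proofs is the closest to ours, and we take from it the idea of integrating a Jacobian over the parameters of the Tate normal form. Our treatment of isogenies also follows \cite[Section 5.3]{GRV} in sorting the kernels by square class.

\paragraph{Other sources.} Computing an expected number of $p$-adic solutions as the integral of a Jacobian is the method of Evans \cite{Evans}; see also Caruso \cite{Caruso}. Cremona and Sadek \cite{CS} use long Weierstrass equations and their integral translations to obtain densities that are uniform in $p$. The link between full $3$-torsion and cube roots of the discriminant, which underlies Lemma~\ref{lem:cube}, is classical; see \cite[Section 5.3]{Serre}, and \cite{Sadornil} for the Tate normal form over finite fields.

\subsection{Strategy and organization of the paper}

\paragraph{Keeping the translation.} Moving a point of order $3$ to the origin and its tangent to the $x$-axis turns $E_a$ into the Tate normal form $y^2+uxy+vy=x^3$. We keep the three parameters of this translation as variables of integration, together with $u$ and $v$. This gives a map $\Z_p^5\to\Z_p^5$ whose fibre over $a$ is the set of rational points of order $3$ on $E_a$, and whose Jacobian is $\pm3v^2$. We never divide by $2$ or $3$, so this works at every prime. The value $3/26$ is just the formula for $p\equiv2\pmod 3$, evaluated at $p=3$ and multiplied by $\abs{3}_3$.

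\paragraph{Full $3$-torsion.} A non-empty fibre has two elements, unless $p\equiv1\pmod3$ and $u^3-27v$ is a cube, in which case it has eight. The substitution $u^3-27v=w^3$ then leads directly to the integral that \cite{GRV} obtain from the Hesse pencil. We therefore need neither that pencil, nor its Weierstrass model, nor the resultants that control its integrality.

\paragraph{Organization.} Section~\ref{sec:prelim} lists the standard facts that we assume; no result of \cite{GRV} is used. Section~\ref{sec:marked} studies the map above. Theorems~\ref{thm:main} and~\ref{thm:iso} are proved in Sections~\ref{sec:proof} and~\ref{sec:iso}.

\section{Preliminaries}\label{sec:prelim}

We write $E_a$ as $y^2+hy=f$, with $h=a_1x+a_3$ and $f=x^3+a_2x^2+a_4x+a_6$. Suppose that it is non-singular. We use the following facts from \cite[Chapter III and Exercise 3.7]{Silverman}. The group $E_a[3](\overline{\Q}_p)$ is isomorphic to $\F_3^2$. Its non-zero elements are the affine inflection points of $E_a$. They form four pairs $\pm P$, whose $x$-coordinates are the four roots of
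\[
\psi_3=3x^4+b_2x^3+3b_4x^2+3b_6x+b_8,
\]
where
\[
b_2=a_1^2+4a_2,\quad b_4=2a_4+a_1a_3,\quad b_6=a_3^2+4a_6,\quad b_8=b_2a_6-a_1a_3a_4+a_2a_3^2-a_4^2 .
\]
For an elliptic curve $E/\Q_p$, let $N(E)\in\{0,2,8\}$ be the number of points of order $3$ in $E(\Q_p)$.

Let $k$ be the number of cube roots of unity in $\Q_p$. Then $k=3$ if $p\equiv1\pmod3$, and $k=1$ otherwise. This follows from Hensel's lemma for $p\neq3$, and for $p=3$ from the fact that $-3$ is not a square in $\Q_3$.

We write $\ord$ for the valuation on $\Q_p$, put $\abs{x}=p^{-\ord x}$, and integrate against the Haar probability measure on $\Z_p^n$. The zero set of a non-zero polynomial has measure zero, so singular curves can be ignored in integrals. We set
\begin{equation}\label{eq:m}
m=\int_{\Z_p}\abs{v}^2dv=\sum_{n\geq0}(1-p^{-1})p^{-3n}=\frac{p^2}{p^2+p+1},
\qquad\text{so that}\qquad \int_{p\Z_p}\abs{v}^2dv=\frac{m}{p^3}.
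\end{equation}
Our only analytic tool is the change of variables formula, in the following form.

\begin{theorem}[{\cite[Proposition 2.3]{Evans}}]\label{thm:cov}
Let $F\colon\Z_p^n\to\Z_p^n$ be a polynomial map with Jacobian determinant $J_F$, and let $g$ be a non-negative Borel function on $\Z_p^n$. Then
\[
\int_{\Z_p^n}g(a)\,\#F^{-1}(a)\,da=\int_{\Z_p^n}g(F(z))\abs{J_F(z)}dz .
\]
\end{theorem}

\section{Weierstrass equations with a marked 3-torsion point}\label{sec:marked}

For $u,v\in\Q_p$, consider the Tate normal form
\[
T_{u,v}\colon y^2+uxy+vy=x^3 .
\]
Its discriminant is $v^3(u^3-27v)$. When this is non-zero, $(0,0)$ is a point of order $3$.

\subsection{The covering map}

Given $z=(r,s,t,u,v)\in\Z_p^5$, put $X=x-r$ and $\ell=sx+t$. Let $\Phi(z)\in\Z_p^5$ be the tuple of coefficients of the equation $y^2+hy=f$ defined by
\begin{equation}\label{eq:Phi}
h=uX+v-2\ell,\qquad f=X^3+\ell^2+h\ell .
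\end{equation}
With $Y=y-\ell$, this equation reads $Y^2+uXY+vY=X^3$. Hence $E_{\Phi(z)}\cong T_{u,v}$ over $\Q_p$.

\begin{lemma}\label{lem:fibre}
If $a\in\Z_p^5$ and $E_a$ is non-singular, then $\#\Phi^{-1}(a)=N(E_a)$.
\end{lemma}

\begin{proof}
The tangent at an affine inflection point meets $E_a$ nowhere else, so it misses the point at infinity and is not vertical. A line $y=\ell(x)$ meets $E_a$ three times at $(r,\ell(r))$ exactly when
\begin{equation}\label{eq:flex}
f-\ell^2-h\ell=(x-r)^3 .
\end{equation}
Thus $N(E_a)$ is the number of solutions $(r,s,t)\in\Q_p^3$ of \eqref{eq:flex}. Now \eqref{eq:flex} is the second equation in \eqref{eq:Phi}, and the first one says that $u=a_1+2s$ and $v=h(r)+2\ell(r)$. It therefore suffices to show that every solution lies in $\Z_p^3$.

The constant terms and the coefficients of $x^2$ in \eqref{eq:flex} give
\begin{equation}\label{eq:st}
t^2+a_3t=a_6+r^3,\qquad s^2+a_1s=a_2+3r .
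\end{equation}
Since $r$ is a root of $\psi_3\in\Z_p[x]$, whose leading coefficient is $3$, we have $3r\in\Z_p$, and so $\ord r\geq-1$. If $\ord r=-1$, then $\ord(t^2+a_3t)=-3$. This is impossible, as that valuation is non-negative for $t\in\Z_p$ and even for $t\notin\Z_p$. So $r\in\Z_p$. By \eqref{eq:st}, $s$ and $t$ are now roots of monic polynomials over $\Z_p$, and they too lie in $\Z_p$.
\end{proof}

\begin{lemma}\label{lem:jac}
The Jacobian determinant of $\Phi$ is $\pm3v^2$.
\end{lemma}

\begin{proof}
We have $a_1=u-2s$ and $a_3=v-ur-2t$, so the map $(r,s,t,u,v)\mapsto(r,s,t,a_1,a_3)$ has Jacobian determinant $1$. It remains to differentiate $f$ with respect to $r,s,t$ while holding $h$ fixed. Since $2\ell+h=uX+v$, we find
\[
\partial_rf=-3X^2,\qquad \partial_sf-r\,\partial_tf=uX^2+vX,\qquad \partial_tf=uX+v .
\]
In the basis $X^2,X,1$ these form a triangular matrix with diagonal $-3,v,v$. The change of basis to $x^2,x,1$ has determinant $1$.
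\end{proof}

\subsection{Full 3-torsion}

Let $c(u,v)$ be the number of $w\in\Q_p$ with $w^3=u^3-27v$. If $T_{u,v}$ is non-singular, then $c(u,v)\in\{0,k\}$.

\begin{lemma}\label{lem:cube}
Let $u,v\in\Q_p$ be such that $T_{u,v}$ is non-singular. Then its polynomial $\psi_3$ has exactly $1+c(u,v)$ roots in $\Q_p$. Moreover, $N(T_{u,v})=8$ if $c(u,v)=3$, and $N(T_{u,v})=2$ otherwise.
\end{lemma}

\begin{proof}
Here $\psi_3=3x^4+u^2x^3+3uvx^2+3v^2x$, so
\[
9v\,\psi_3=x\left((ux+3v)^3-(u^3-27v)x^3\right).
\]
The roots are therefore $0$ and the numbers $3v/(w-u)$ with $w^3=u^3-27v$; note that $w\neq u$ because $v\neq0$. This proves the first claim, and shows that $N(T_{u,v})=8$ forces $c(u,v)=3$. Conversely, if $c(u,v)=3$, then every Galois automorphism preserves all four lines of $T_{u,v}[3]\cong\F_3^2$, and so acts as a scalar. The scalar is $1$ because $(0,0)$ is fixed.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

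\begin{proposition}\label{prop:mass}
For every prime $p$,
\[
\mu(W_{\tors})=\abs{3}\int_{\Z_p^2}\frac{\abs{v}^2}{N(T_{u,v})}\,du\,dv .
\]
\end{proposition}

\begin{proof}
Let $g(a)=1/N(E_a)$ for $a\in W_{\tors}$, and $g(a)=0$ otherwise. This is a Borel function: over the non-singular locus $\Phi$ is a proper local homeomorphism by Lemma~\ref{lem:jac}, so the size $N(E_a)$ of its fibres is locally constant there. Apply Theorem~\ref{thm:cov} to $\Phi$ and $g$. The left side is $\mu(W_{\tors})$ by Lemma~\ref{lem:fibre}. By Lemma~\ref{lem:jac}, the integrand on the right is almost everywhere $\abs{3v^2}/N(T_{u,v})$, which does not depend on $r,s,t$.
\end{proof}

This already suffices when $p\not\equiv1\pmod3$. For the remaining primes we need one more integral, which we state for all $p\neq3$ for use in Section~\ref{sec:iso}.

\begin{lemma}\label{lem:I}
Let $p\neq3$ and $I=\int_{\Z_p^2}c(u,v)\abs{v}^2du\,dv$. Then
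\[
I=\frac{p^8(p-1)}{p^{10}-1}\left(p-k+\frac{k+1}{p^2+p+1}\right).
\]
\end{lemma}

\begin{proof}
For fixed $u\in\Z_p$, the map $\Z_p\to\Z_p$, $w\mapsto(u^3-w^3)/27$, has $c(u,v)$ points above $v$. So Theorem~\ref{thm:cov} gives
\[
I=\int_{\Z_p^2}\abs{w}^2\abs{u^3-w^3}^2du\,dw .
\]
We split the domain into three parts.
\begin{itemize}
\item The part where $p\mid u$ and $p\mid w$ contributes $p^{-10}I$, by homogeneity.
\item Where $p\nmid u$ and $p\mid w$, the integrand is $\abs{w}^2$. By \eqref{eq:m}, this part contributes $(1-p^{-1})\,m/p^3$.
\item Where $p\nmid w$, putting $u=w\tau$ gives $(1-p^{-1})\int_{\Z_p}\abs{\tau^3-1}^2d\tau$. We have $\abs{\tau^3-1}=\abs{\tau-\zeta}$ on the residue class of each of the $k$ cube roots of unity $\zeta$, and $\abs{\tau^3-1}=1$ on the other $p-k$ classes. So the last integral is $km/p^3+(p-k)/p$.
\end{itemize}
Altogether $(1-p^{-10})I=(1-p^{-1})\bigl((p-k)/p+(k+1)m/p^3\bigr)$, which is the stated formula.
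\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $p\not\equiv1\pmod3$. Then $k=1$, so $N(T_{u,v})=2$ for every non-singular $T_{u,v}$ by Lemma~\ref{lem:cube}. Proposition~\ref{prop:mass} gives
\[
\mu(W_{\tors})=\frac{\abs{3}m}{2}=\abs{3}\cdot\frac{p^2}{2(p^2+p+1)} .
\]
This is the claim for $p\equiv2\pmod3$, and for $p=3$ it equals $\frac13\cdot\frac9{26}=\frac3{26}$.

Suppose that $p\equiv1\pmod3$. Then $k=3$, and Lemma~\ref{lem:cube} says that $1/N(T_{u,v})=\frac12-\frac18c(u,v)$. With $D=p^8+p^6+p^4+p^2+1$, Lemma~\ref{lem:I} reads $I=mp^6(p^2-3p+1)/D$. Proposition~\ref{prop:mass} now gives
\[
\mu(W_{\tors})=\frac m2-\frac I8=\frac{m}{8D}\Bigl(3p^6(p^2+p+1)+4(p^4+p^2+1)\Bigr)=\frac{p^2(3p^6+4p^2-4p+4)}{8D},
\]
where we used $p^4+p^2+1=(p^2+p+1)(p^2-p+1)$.
\end{proof}

\section{Isogenies of degree 3}\label{sec:iso}

Let $p>3$. Completing the square replaces $f$ by $f+h^2/4$, which for fixed $h$ is a translation of $(a_2,a_4,a_6)\in\Z_p^3$. We may therefore take $h=0$ and identify $f$ with a point of $\Z_p^3$. For squarefree $f$, let $M(f)$ be the number of roots of $\psi_3$ in $\Q_p$. It counts the Galois-stable subgroups of order $3$, so $y^2=f$ admits a $3$-isogeny over $\Q_p$ exactly when $M(f)>0$.

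Fix a non-square unit $\nu$, and let $d$ run over the representatives $1,\nu,p,\nu p$ of $\Q_p^*/(\Q_p^*)^2$. Define $\Phi_d\colon\Z_p^3\to\Z_p^3$ by
\[
\Phi_d(r,u,v)=X^3+\tfrac d4(uX+v)^2,\qquad X=x-r .
\]

\begin{lemma}\label{lem:twist}
We have $\abs{J_{\Phi_d}}=\abs{d}^2\abs{v}^2$. If $f$ is squarefree, then $\sum_d\#\Phi_d^{-1}(f)=2M(f)$. If moreover $f=\Phi_d(r,u,v)$, then $M(f)=1+c(u,v/d)$.
\end{lemma}

\begin{proof}
The derivatives
\[
(\partial_r+u\,\partial_v)\Phi_d=-3X^2,\qquad \partial_u\Phi_d=\tfrac d2(uX^2+vX),\qquad \partial_v\Phi_d=\tfrac d2(uX+v)
\]
again form a triangular matrix, which gives the first claim.

By \eqref{eq:flex}, applied over $\overline{\Q}_p$, an element $r\in\Q_p$ is a root of $\psi_3$ exactly when $f-X^3$ is a square in $\overline{\Q}_p[x]$. Such an $r$ lies in $\Z_p$ because $p\neq3$. The non-zero polynomial $f-X^3\in\Z_p[x]$ is then its leading coefficient times the square of a monic polynomial over $\Q_p$ of degree at most $1$. So it equals $\frac d4(uX+v)^2$ for a unique $d$ and exactly two pairs $\pm(u,v)\in\Q_p^2$. These pairs are integral, since $du^2,dv^2\in\Z_p$ and $\ord d\leq1$. This proves the second claim.

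Finally, the substitution $X=dx'$, $y=d\sqrt d\,\bigl(y'+\frac12(ux'+v/d)\bigr)$ turns $y^2=\Phi_d(r,u,v)$ into $T_{u,v/d}$. It preserves the rationality of $x$-coordinates, so the third claim follows from Lemma~\ref{lem:cube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $g(f)=1/(2M(f))$ if $f$ is squarefree and $M(f)>0$, and $g(f)=0$ otherwise. As before, $g$ is Borel. Apply Theorem~\ref{thm:cov} to each $\Phi_d$ and add the results. Since $1/(1+c)=1-c/(k+1)$ for $c\in\{0,k\}$, Lemma~\ref{lem:twist} gives
\[
\mu(W_{\iso})=\frac12\sum_d\abs{d}^2\int_{\Z_p^2}\left(1-\frac{c(u,v/d)}{k+1}\right)\abs{v}^2du\,dv .
\]
If $v/d\notin\Z_p$, then $u^3-27v/d$ has valuation $-1$, and $c(u,v/d)=0$. Rescaling $v$ by $d$ therefore shows that the integral of $c(u,v/d)\abs{v}^2$ is $\abs{d}^3I$. Put $S=p^4+p^3+p^2+p+1$. By \eqref{eq:m} and Lemma~\ref{lem:I},
\begin{align*}
\mu(W_{\iso})&=(1+p^{-2})\,m-\frac{(1+p^{-5})\,I}{k+1}
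=\frac{p^2+1}{p^2+p+1}-\frac{p^3}{S}\left(\frac{p-k}{k+1}+\frac1{p^2+p+1}\right)\\
&=\frac1S\left(p^4+p^2+1-\frac{p^3(p-k)}{k+1}\right),
\end{align*}
where we used $(p^2+1)S-p^3=(p^2+p+1)(p^4+p^2+1)$. The two cases of the theorem are $k=3$ and $k=1$.
\end{proof}

\end{document}
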